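\documentclass[11pt]{amsart}
\usepackage{amssymb, microtype}
\usepackage[colorlinks, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sd}{\smallsetminus}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ind}{ind}

\title[Packing Integral Tori by a Variational Method]{Packing Integral Tori in Del Pezzo Surfaces by a Variational Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of K.~Boustany \cite{Bo}: for $n = 1, \dots, 5$, every integral Lagrangian torus in the Del Pezzo surface $\DD_{n}$ meets the Clifford torus. The main step applies the Borsuk--Ulam theorem to the action functional on a finite-dimensional space of trigonometric polynomials. The only pseudoholomorphic curves needed are the exceptional spheres. No symplectic field theory, Floer theory, or string topology is used.
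\end{abstract}

\maketitle

\section{Introduction}

Many intersection theorems in symplectic topology compare a Lagrangian submanifold with its Hamiltonian images. It is harder to force an intersection between a given Lagrangian torus and a second torus about which almost nothing is known. Some hypothesis is needed, because every Darboux chart contains small Lagrangian tori. A natural one is that the second torus be \emph{integral}, meaning that every disk with boundary on it has integer symplectic area. Following Hind and Kerman \cite{HK}, a family of disjoint integral tori is called a \emph{maximal integral packing} if its complement contains no integral torus.

\subsection{Main Results}

The first theorem on such packings is the following.

\begin{thm}[Hind, Kerman \cite{HK}]
In the product of two spheres of area $2$, the product of the equators is a maximal integral packing.
\end{thm}

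Give $\CP^{2}$ the Fubini--Study form $\omega_{\FS}$ for which lines have area $3$, and let $L_{1,1} = \{|z_{1}| = |z_{2}| = |z_{3}|\}$ be the Clifford torus. Let $\DD_{n}$ be the symplectic blowup of $\CP^{2}$ along any $n$ disjoint closed Darboux balls of capacity $1$ in $\CP^{2} \sd L_{1,1}$. Such balls are known to exist for $n \leq 5$, see \cite{Bo}, and $L_{1,1}$ survives as a torus in $\DD_{n}$. Our purpose is to give a simpler proof of Theorem 1.5 of \cite{Bo}.

\begin{thm}[Boustany]\label{t:main}
For $n = 1, \dots, 5$, every integral Lagrangian torus in $\DD_{n}$ intersects $L_{1,1}$. That is, $L_{1,1}$ is a maximal integral packing of $\DD_{n}$.
\end{thm}

The value of $n$ plays no role in the proof. In particular it covers $n = 0$, which is Conjecture 1.7 of \cite{Bo} and was settled by Faisal and Li \cite{FL}.

\subsection{Commentary}

We know of two earlier proofs of Theorem \ref{t:main}. The one in \cite{Bo} follows \cite{HK}. It uses finite energy foliations, a classification of limit buildings, inflation, and the classification of exact tori in the cotangent bundle of the torus. The second is due to Faisal \cite{F2}, and applies more generally to aspherical spin Lagrangians in monotone toric manifolds. It lifts the torus to Euclidean space, as proposed in Remark 1.13 of \cite{F1}, and for $n = 4, 5$ it first invokes the neck-stretching reduction of \cite{Bo}. The lifting is short. The difficulty lies in the theorem of Faisal and Li \cite{FL} that is then applied, which bounds the minimal area of the lift by Gutt--Hutchings capacities \cite{GH} and rests on equivariant symplectic cohomology and chain level string topology.

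We keep the two reductions, from $\DD_{n}$ to $\CP^{2}$ as in \cite{Bo} and from $\CP^{2}$ to $\CC^{3}$ as in \cite{F1, F2, FL}, and prove both in full. The proof differs in two ways.
\begin{enumerate}
\item The results of \cite{FL} and \cite{GH} are replaced by two finite-dimensional estimates, each proved by following one explicit vector field. Proposition \ref{p:lower} is the counterpart of the capacity bounds of Cieliebak--Mohnke \cite{CM}, Pereira \cite{Pe}, and Faisal--Li. Proposition \ref{p:upper} is the counterpart of the computation for concave toric domains in \cite{GH}.
\item It is observed in \cite{Bo, HK} that a curve of area $1$ cannot break along an integral torus. We obtain the consequence we need from Stokes' theorem and Lelong's inequality, so no buildings appear.
\end{enumerate}
We never use the Maslov class, and so we do not need to know that integral tori are monotone.

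The variational tools are classical. The index we use is a version of those of Fadell--Rabinowitz \cite{FR} and Benci \cite{Be}, and it is applied in the spirit of the Ekeland--Hofer capacities \cite{EH}. Cieliebak and Mohnke \cite{CM} asked how those capacities are related to areas of Lagrangian tori. Equivariant minimax for a Hamiltonian built from a flat metric on a Lagrangian torus goes back to Viterbo \cite{Vi}. Varying the slope of the Hamiltonian to control the energy of orbits is a form of Struwe's monotonicity trick \cite{St}. The main point we add is that a single equivariant function detects all the relevant noncontractible loops near the torus at once. Each integer action level therefore costs at most one unit of index.

\subsection{Organization of the Paper}

Section 2 fixes notation and defines the index. In Section 3 we move an integral torus off the exceptional spheres. In Section 4 we lift it to $\CC^{3}$ and state the two index estimates. Section 5 deduces Theorem \ref{t:main} from them, and Section 6 proves them.

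\section{Background Material}

\subsection{Notation and Conventions}

A \emph{Weinstein neighborhood} of a Lagrangian $d$-torus is a closed neighborhood $\{|p| \leq r\}$ with coordinates $(q, p) \in \RR^{d}/\ZZ^{d} \times \RR^{d}$ in which the torus is $\{p = 0\}$ and $\omega = d(p\,dq)$, see \cite{MS1}. Hamiltonian vector fields are defined by $dH = \omega(\,\cdot\,, X_{H})$, so Hamilton's equations read $\dot{q} = \partial_{p}H$ and $\dot{p} = -\partial_{q}H$. We write $c_{+} = \max(c, 0)$.

On $\CC^{3}$ we use the real inner product $\langle \cdot, \cdot \rangle$ and the forms $\lambda_{0} = \frac{1}{2}\langle iz, dz \rangle$ and $\omega_{0} = d\lambda_{0}$, so that $X_{H} = i\nabla H$. The moment map is
\[
\mu(z) = \pi\big(|z_{1}|^{2}, |z_{2}|^{2}, |z_{3}|^{2}\big).
\]

In a simply connected symplectic manifold with integer periods, the area of a compact oriented surface modulo $\ZZ$ depends only on its boundary. Hence a torus is integral as soon as each loop on it bounds some disk of integer area. In that case every compact oriented surface with boundary on it has integer area.

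\subsection{Pseudoholomorphic Spheres}\label{s:spheres}

We use the following standard facts about compatible almost complex structures $J$ on a closed symplectic $4$-manifold, see Sections 2.6 and 3.3 and Chapter 5 of \cite{MS2}.
\begin{enumerate}
\item If a homology class has the least positive area among all integral classes, then the $J$-holomorphic spheres in it are simple. As $J$ ranges over a compact family, they form a compact space modulo reparameterization.
\item A simple $J$-holomorphic sphere homologous to an embedded symplectic sphere is embedded. Distinct simple spheres intersect positively.
\item An embedded $J$-holomorphic sphere of self-intersection $-1$ is regular.
\end{enumerate}
We also use Lelong's inequality: a holomorphic disk in $\CC^{2}$ that passes through the center of an open ball of radius $R$, and whose boundary lies outside that ball, has area at least $\pi R^{2}$.

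\subsection{The Action Functional}

A \emph{loop} is a map $x \colon \RR/\ZZ \to \CC^{3}$ of class $W^{1,2}$, and $\| \cdot \|$ is the $L^{2}$-norm. We denote by $\hat{x}_{lj}$ the coefficient of $e^{2\pi i jt}$ in the component $x_{l}$. The \emph{action} of $x$, and the mean along $x$ of a function $H$ on $\CC^{3}$, are
\[
\cA(x) = \int x^{\ast}\lambda_{0} = \pi\sum_{l, j} j\,|\hat{x}_{lj}|^{2}, \qquad \ol{H}(x) = \int_{0}^{1}H(x(t))\,dt.
\]
Let $V_{m}$ be the space of loops with frequencies $|j| \leq m$, with the $L^{2}$ inner product, and let $P_{m}$ be the orthogonal projection onto it. Let $V_{m}^{+}$ be the subspace with frequencies $1 \leq j \leq m$. The gradient of $\cA - \ol{H}$ on $V_{m}$ is
\begin{equation}\label{e:grad}
-i\dot{x} - P_{m}\nabla H(x).
\end{equation}

A sequence of loops bounded in $W^{1,2}$ has a subsequence that converges both uniformly and weakly in $W^{1,2}$. We then say that the sequence \emph{subconverges}. The action converges along such a subsequence. If also $m \to \infty$ and $H$ is of class $C^{1}$, then \eqref{e:grad} converges weakly in $L^{2}$ to the same expression without $P_{m}$.

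\subsection{An Equivariant Index}

The circle acts on loops by $(\tau \cdot x)(t) = x(t + \tau)$, preserving $V_{m}$, $\cA$, and all means. A continuous complex-valued function $f$ is \emph{equivariant} if $f(\tau \cdot x) = e^{2\pi i w\tau}f(x)$ for some integer $w \geq 1$, its \emph{weight}. For a continuous function $F \colon \CC^{3} \to \RR$, we define $\ind_{m}(F)$ to be the least number of equivariant functions on $V_{m}$ that have no common zero on
\[
\{x \in V_{m} : \cA(x) > \ol{F}(x)\},
\]
or $\infty$ if no finite number suffices. We need the following form of the Borsuk--Ulam theorem.

\begin{lem}\label{l:bu}
Let $z_{\ast} \in \CC^{3}$ and $c > 0$. If $M$ equivariant functions have no common zero on $S = \{z_{\ast} + y : y \in V_{m}^{+},\ \cA(y) = c\}$, then $M \geq 3m$.
\end{lem}

\begin{proof}
Send a unit vector $(\zeta_{lj}) \in \CC^{3m}$ to $z_{\ast} + y \in S$, where $y$ is a positive multiple of the loop with coefficients $(\zeta_{lj})^{j}$. This map intertwines scalar multiplication with rotation of loops. Functions of weights $w_{1}, \dots, w_{M}$ with no common zero therefore give a nowhere vanishing section of $\bigoplus_{\nu} \mathcal{O}(w_{\nu})$ over $\CP^{3m-1}$. The Euler class of this bundle is $w_{1} \cdots w_{M}$ times the $M$th power of the hyperplane class, and it vanishes only if $M \geq 3m$.
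\end{proof}

\section{Geometric Setup}

\subsection{Del Pezzo Surfaces}\label{s:dp}

Let $B$ be the union of the closed balls used to define $(\DD_{n}, \omega)$, and let $E = E_{1} \cup \cdots \cup E_{n}$ be the union of the exceptional spheres. Each $E_{\nu}$ has area $1$ and self-intersection $-1$. The blowup construction identifies $\DD_{n} \sd E$ symplectically with $\CP^{2} \sd B$, see Section 7.1 of \cite{MS1}. This open set is simply connected, and both $\DD_{n}$ and $\CP^{2}$ are simply connected with integer periods. So a torus in it is integral in $\DD_{n}$ if and only if it is integral in $\CP^{2}$. In particular $L_{1,1}$ is integral in $\DD_{n}$, since its fundamental group is generated by the boundaries of disks of area $1$ in $\CP^{2}$.

\subsection{A Displacement Result}

Let $T \subset \DD_{n}$ be a Lagrangian torus with Weinstein neighborhood $\{|p| \leq r\}$, and put $c = 2/r^{2}$. Call a compatible almost complex structure $J$ on $\DD_{n}$ \emph{stretched along $T$} if $J\partial_{p_{l}} = c\,\partial_{q_{l}}$ on this neighborhood for $l = 1, 2$.

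\begin{lem}\label{l:barrier}
If $T$ is integral and $J$ is stretched along $T$, then every $J$-holomorphic sphere $u$ of area $1$ is disjoint from $T$.
\end{lem}

\begin{proof}
Suppose that $u$ meets $T$. Choose $r' \in (r/2, r)$ such that $u$ is transverse to $\{|p| = r'\}$. The preimage of this hypersurface cuts $\Sph^{2}$ into \emph{inner} pieces, which map into $\{|p| \leq r'\}$, and \emph{outer} pieces. Let $\chi$ be a smooth nondecreasing function of $|p|$ that vanishes exactly on $[0, r']$ and equals $1$ near $r$. Set
\[
\omega' = \omega - d\big((1 - \chi)\,p\,dq\big),
\]
where the $1$-form is extended by zero. On the Weinstein neighborhood we have $\omega' = \chi\omega + \chi'\,d|p| \wedge p\,dq$, and
\[
(p\,dp \wedge p\,dq)(v, Jv) = c\,\big(p\,dp(v)\big)^{2} + c^{-1}\big(p\,dq(v)\big)^{2} \geq 0.
\]
Thus $\omega'$ vanishes on $\{|p| \leq r'\}$ and tames $J$ elsewhere, so each outer piece has positive $\omega'$-area.

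This area is an integer. Indeed, joining the boundary of the piece to $T$ by radial cylinders does not change it. The resulting surface has boundary on $T$, where $p\,dq = 0$, so by Stokes' theorem its $\omega'$-area equals its $\omega$-area.

The $\omega'$-areas of the outer pieces add up to $1$, so there is exactly one outer piece. Consequently all inner pieces are disks. One of them meets $T$, and we lift it to the universal cover $\RR^{2} \times \{|p| \leq r'\}$. There $J$ is constant and the metric is the Euclidean metric $c^{-1}|dq|^{2} + c\,|dp|^{2}$. The boundary of the disk is at distance $\sqrt{c}\,r' > 1/\sqrt{2}$ from $\{p = 0\}$. By Lelong's inequality the disk has area at least $\pi/2 > 1$, a contradiction.
\end{proof}

The next statement is obtained by neck stretching in Section 4.3 of \cite{Bo}.

\begin{prp}\label{p:displace}
If $\DD_{n} \sd L_{1,1}$ contains an integral torus $L$ of $\DD_{n}$, then $\CP^{2} \sd L_{1,1}$ contains an integral torus of $\CP^{2}$.
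\end{prp}

\begin{proof}
Fix disjoint Weinstein neighborhoods of $L$ and $L_{1,1}$, the second one disjoint from $E$. Choose a smooth path $\{J_{s}\}_{s \in [0, 1]}$ of compatible almost complex structures, all stretched along $L_{1,1}$, such that $E$ is $J_{0}$-holomorphic and $J_{1}$ is also stretched along $L$. By Subsection \ref{s:spheres}, the $J_{s}$-holomorphic spheres in the class of $E_{\nu}$ are embedded and regular, there is at most one for each $s$, and together they form a compact space. This space is nonempty, so it projects diffeomorphically onto $[0, 1]$. Spheres in different classes are disjoint by positivity of intersections. We obtain an isotopy $E(s)$ of symplectic submanifolds with $E(0) = E$. By Lemma \ref{l:barrier}, every $E(s)$ misses $L_{1,1}$, and $E(1)$ misses $L$.

Parameterize the isotopy so that its velocity $v_{s}$ is $\omega$-orthogonal to $E(s)$. We can then choose a smooth family of functions $H_{s}$, supported away from $L_{1,1}$, with $H_{s} = 0$ and $dH_{s} = \omega(\,\cdot\,, v_{s})$ along $E(s)$. The time-one map $\psi$ of their Hamiltonian flow fixes $L_{1,1}$ and takes $E$ to $E(1)$. Hence $\psi^{-1}(L)$ is an integral torus that misses $E \cup L_{1,1}$, and Subsection \ref{s:dp} completes the proof.
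\end{proof}

\section{Towards a Contradiction}

\subsection{A Simplification}

We now pass to $\CC^{3}$ by the Hopf lift of \cite{F1, F2, FL}.

\begin{prp}\label{p:lift}
If Theorem \ref{t:main} fails, then there is an integral Lagrangian $3$-torus $\Lambda \subset \CC^{3}$ on which $\mu_{1} + \mu_{2} + \mu_{3} = 3$ and $|\mu| > \sqrt{3}$.
\end{prp}

\begin{proof}
Proposition \ref{p:displace} gives an integral torus $L \subset \CP^{2} \sd L_{1,1}$. On the sphere $\Sigma = \{\mu_{1} + \mu_{2} + \mu_{3} = 3\}$, the Hopf map pulls $\omega_{\FS}$ back to $\omega_{0}$, so the preimage $\Lambda \subset \Sigma$ of $L$ is Lagrangian. The Euler class of the circle bundle $\Lambda \to L$ is $\pm[\omega_{\FS}/3]|_{L}$, which vanishes in $H^{2}(L; \ZZ) \cong \ZZ$. Thus $\Lambda$ is a torus. Any loop on $\Lambda$ bounds a disk in $\Sigma$, and this projects to a disk of the same area with boundary on $L$. Thus $\Lambda$ is integral. Finally, $|\mu| \geq \sqrt{3}$ on $\Sigma$, with equality only where $\mu = (1, 1, 1)$, that is, over $L_{1,1}$.
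\end{proof}

\subsection{Two Index Estimates}

The first estimate holds for any integral torus in $\CC^{3}$.

\begin{prp}\label{p:lower}
Let $\Lambda \subset \CC^{3}$ be an integral Lagrangian torus, let $F \colon \CC^{3} \to \RR$ be continuous with at most quadratic growth, and let $k \geq 1$ be an integer such that $F < k$ on $\Lambda$. Then for all sufficiently large $m$,
\[
\ind_{m}(F) \geq 3m - k - 1.
\]
\end{prp}

The second concerns one explicit function. The number $3\alpha - \sqrt{3}\beta$ that appears in it is the value of that function on the lift of $L_{1,1}$.

\begin{prp}\label{p:upper}
Let $F = \alpha(\mu_{1} + \mu_{2} + \mu_{3}) - \beta|\mu|$, where $\alpha > \beta > 0$, $\alpha \in \ZZ$, and $\beta^{2} \notin \ZZ$. Then for all sufficiently large $m$,
\[
\ind_{m}(F) \leq 3m - (3\alpha - \sqrt{3}\beta) + 3.
\]
\end{prp}

Both are proved in Section 6.

\section{Proof of Theorem \ref{t:main}}

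Suppose that the theorem fails, and take $\Lambda$ as in Proposition \ref{p:lift}. By compactness, $|\mu| \geq \sqrt{3} + \epsilon$ on $\Lambda$ for some $\epsilon > 0$. Take $F$ as in Proposition \ref{p:upper} with $\beta > 5/\epsilon$. It is positive on $\Lambda$, so Proposition \ref{p:lower} applies with
\[
k = \lfloor \max\nolimits_{\Lambda}F \rfloor + 1 \leq 3\alpha - \sqrt{3}\beta - \beta\epsilon + 1.
\]
Comparing the two estimates for large $m$ gives $3\alpha - \sqrt{3}\beta \leq k + 4$. Hence $\beta\epsilon \leq 5$, a contradiction. \qed

\section{Deformation Arguments}

It remains to prove the two estimates. We first construct the equivariant function that detects loops near a torus.

\subsection{Preliminaries}

Let $W \subset \CC^{3}$ be a Weinstein neighborhood of a Lagrangian torus, and let $R > 0$. Denote by $\cK$ the set of loops in $W$ with $\|\dot{x}\| \leq R$, and by $\cK' \subset \cK$ the set of those that are not contractible in $W$.

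\begin{lem}\label{l:phase}
There are an equivariant function $f$ on $L^{2}(\RR/\ZZ, \CC^{3})$ and a number $\rho > 0$ such that the open $\rho$-neighborhood $\cN$ of $\cK'$ in $L^{2}$ contains no zero of $f$ and no point of $\cK \sd \cK'$.
\end{lem}

\begin{proof}
The set $\cK$ is compact in the uniform topology, which therefore agrees on $\cK$ with the $L^{2}$-topology. The class $\gamma \in \pi_{1}(W) = \ZZ^{3}$ of a loop is locally constant on $\cK$. So it takes finitely many values, and both $\cK'$ and $\cK \sd \cK'$ are compact. Let $w \geq 1$ be a common multiple of the nonzero values of $|\gamma|^{2}$. For $x \in \cK'$, lift the $q$-component of $x$ to $\tilde{q} \colon \RR \to \RR^{3}$ and set
\[
f(x) = \exp\left(\frac{2\pi i w}{|\gamma|^{2}}\int_{0}^{1}\gamma \cdot \tilde{q}(t)\,dt\right).
\]
This is continuous and independent of the lift. Since $\tilde{q}(t + 1) = \tilde{q}(t) + \gamma$, rotating $x$ by $\tau$ adds $\tau|\gamma|^{2}$ to the integral, so $f$ has weight $w$. Extend $f$ to $L^{2}$ by Tietze's theorem, and replace the extension by $\int_{0}^{1}e^{-2\pi i w\tau}f(\tau \cdot x)\,d\tau$. The result is equivariant and has modulus $1$ on $\cK'$. By compactness, any small $\rho$ will do.
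\end{proof}

\subsection{Proof of the Lower Bound}

To prove Proposition \ref{p:lower}, we push a small sphere of loops towards the set $\{\cA > \ol{F}\}$ by a flow. A loop can fail to arrive only by running into a noncontractible periodic orbit near $\Lambda$. Integrality confines this to $k + 1$ short time intervals, and in each of them the function $f$ records it.

\medskip

\noindent\textsc{Step 1:} \emph{The functionals.} Let $W = \{|p| \leq 3r\}$ be a Weinstein neighborhood of $\Lambda$. Choose a function $G \colon \CC^{3} \to [0, \infty)$, smooth away from $\Lambda$, with $G = |p|/r$ on $W$, with $G > 3$ outside $W$, and with $G = |z|^{2}$ outside a compact set. Set $\nabla G = 0$ on $\Lambda$. Both $|z|^{2}$ and $|\nabla G|^{2}$ are bounded by a multiple of $1 + G$, so there is a constant $C \geq 1$ such that
\begin{equation}\label{e:C}
\|x\| \leq C \quad \text{and} \quad \|\nabla G(x)\| \leq C \qquad \text{whenever } \ol{G}(x) \leq 2.
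\end{equation}
By the hypotheses on $F$, we can fix $a > k$ so large that $k + (a - k)G - F$ is bounded below by a positive constant. Take $\cK$, $\cK'$, $f$, $\rho$, and $\cN$ from Lemma \ref{l:phase} with $R = aC + 1$.

Having fixed these, we smooth $G$. For $\delta > 0$, let $h$ be a smooth convex function on $[0, \infty)$ that vanishes near $0$ and satisfies $h(\xi) = \xi - \delta$ for $\xi \geq 2\delta$. Then
\begin{equation}\label{e:h}
0 \leq h' \leq 1, \qquad h(\xi) \geq (\xi - \delta)_{+}, \qquad 0 \leq \xi h'(\xi) - h(\xi) \leq \delta.
\end{equation}
Put $H = h \circ G$, and fix $\delta$ so small that
\begin{equation}\label{e:delta}
a\delta < 1, \qquad 2a\delta < \rho/C, \qquad F < k + (a - k)H \ \text{ on } \CC^{3}.
\end{equation}
By \eqref{e:C} and \eqref{e:h}, any loop with $\ol{H}(x) \leq 1$ has $\|x\| \leq C$ and $\|\nabla H(x)\| \leq C$. For $0 \leq s \leq k$, define
\[
\Psi_{s} = \cA - (a - s)\ol{H} - s.
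\]

\medskip

\noindent\textsc{Step 2:} \emph{The initial sphere.} Fix $z_{\ast} \in \Lambda$. Since $H$ vanishes near $z_{\ast}$ and grows quadratically, it is bounded by a multiple of $|z - z_{\ast}|^{4}$. On $V_{m}^{+}$, the function $\sqrt{\cA}$ is the Sobolev $W^{1/2, 2}$-norm. The embedding $W^{1/2, 2}(\RR/\ZZ) \subset L^{4}$ therefore gives $\ol{H}(z_{\ast} + y) \leq C'\cA(y)^{2}$ for $y \in V_{m}^{+}$, with $C'$ independent of $m$. Fix $s_{0} \in (0, 1)$ with $4aC's_{0} \leq 1$. Then for every $m$,
\begin{equation}\label{e:start}
\Psi_{s_{0}} \geq 0 \quad \text{on} \quad S = \{z_{\ast} + y : y \in V_{m}^{+},\ \cA(y) = 2s_{0}\}.
\end{equation}
Let $I = \{s_{0}, 1, 2, \dots, k\}$.

\medskip

\noindent\textsc{Step 3:} \emph{Almost critical points.} We claim that if $m$ is large, then the following hold for all $s \in [s_{0}, k]$ and all $x \in V_{m}$ with $\ol{H}(x) \leq 1$.
\begin{enumerate}
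\item[(a)] If $\|\nabla\Psi_{s}(x)\| \leq 1/C$, then $x \in \cK$.
\item[(b)] If $\|\nabla\Psi_{s}(x)\| \leq 1/m$ and $\Psi_{s}(x) = 0$, then $x \in \cK'$ and $s$ is within $2a\delta$ of $I$.
\end{enumerate}
In both cases $\|x\| \leq C$, and \eqref{e:grad} gives $\|\dot{x}\| \leq aC + 1 = R$. So a sequence of counterexamples $(s_{m}, x_{m})$ with $m \to \infty$ would subconverge to some $(s, x)$ with $\ol{H}(x) \leq 1$. The error
\[
e = \dot{x} - (a - s)\,i\nabla H(x)
\]
is the weak limit of $i\nabla\Psi_{s_{m}}(x_{m})$, so $\|e\| \leq 1/C$. Since $\frac{d}{dt}H(x) = \langle \nabla H(x), e \rangle$, the total variation of $H$ along $x$ is at most $\|\nabla H(x)\|\,\|e\| \leq 1$. Thus $H \leq 2$ and $G < 3$ along $x$. By uniform convergence $x_{m} \in \cK$ for large $m$, which proves (a).

In case (b) we also have $e = 0$ and $\Psi_{s}(x) = 0$. So $x$ is an orbit in $W$ of the Hamiltonian $(a - s)h(|p|/r)$, and $p$ and $\dot{q}$ are constant along it. If $x$ were contractible in $W$, it would be constant, and then $\Psi_{s}(x) \leq -s < 0$. Hence $x_{m} \in \cK'$ for large $m$. Next, the closed form $\lambda_{0} - p\,dq$ on $W$ has integer periods because $\Lambda$ is integral. Let $j$ be its period on $x$, and put $\xi = |p|/r$. By \eqref{e:h},
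\[
s = \cA(x) - (a - s)\ol{H}(x) = j + (a - s)\big(\xi h'(\xi) - h(\xi)\big) \in [j, j + a\delta].
\]
As $s_{0} \leq s \leq k$ and $a\delta < 1$, we have $0 \leq j \leq k$, and $s$ is within $a\delta$ of $\max(j, s_{0}) \in I$. So $s_{m}$ is within $2a\delta$ of $I$ for large $m$, which proves (b).

\medskip

\noindent\textsc{Step 4:} \emph{The flow.} Fix $m$ as in Step 3. The time-dependent vector field
\[
Z_{s} = \frac{(1 - \ol{H})_{+}}{\max(\|\nabla\Psi_{s}\|, 1/m)^{2}}\,\nabla\Psi_{s}, \qquad s_{0} \leq s \leq k,
\]
on $V_{m}$ is Lipschitz, compactly supported, and invariant under the circle action. Let $\varphi_{s}$ be its flow, with $\varphi_{s_{0}}$ the identity. By (a), we have $\|Z_{s}\| \leq C$ outside $\cK$. Since $\partial_{s}\Psi_{s} = \ol{H} - 1$, along any trajectory
\begin{equation}\label{e:mono}
\frac{d}{ds}\Psi_{s}(\varphi_{s}x) \geq 0 \quad \text{unless } \ol{H} < 1 \text{ and } \|\nabla\Psi_{s}\| < 1/m \text{ at } \varphi_{s}x.
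\end{equation}
We claim that every $x \in S$ satisfies
\begin{equation}\label{e:alt}
\cA(\varphi_{k}x) > \ol{F}(\varphi_{k}x) \qquad \text{or} \qquad f(\varphi_{\sigma}x) \neq 0 \ \text{ for some } \sigma \in I.
\end{equation}
If $\Psi_{k}(\varphi_{k}x) \geq 0$, then the first alternative holds by \eqref{e:delta}. Otherwise, by \eqref{e:start}, there is a last time $s < k$ at which $\Psi_{s}(\varphi_{s}x) = 0$. The derivative in \eqref{e:mono} is negative at times arbitrarily close to $s$, so (b) applies to $\varphi_{s}x$. Thus $\varphi_{s}x \in \cK'$, and $|s - \sigma| \leq 2a\delta$ for some $\sigma \in I$. The set $\cN \sd \cK'$ is disjoint from $\cK$, so the trajectory has speed at most $C$ there. It therefore needs time at least $\rho/C > 2a\delta$, forwards or backwards, to get from $\cK'$ to the complement of $\cN$. Hence $\varphi_{\sigma}x \in \cN$, and the second alternative holds.

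Finally, let $g_{1}, \dots, g_{M}$ be equivariant functions on $V_{m}$ with no common zero on $\{\cA > \ol{F}\}$. By \eqref{e:alt}, the $M + k + 1$ equivariant functions $g_{\nu} \circ \varphi_{k}$ and $f \circ \varphi_{\sigma}$, where $\sigma \in I$, have no common zero on $S$. Lemma \ref{l:bu} gives $M + k + 1 \geq 3m$, which proves Proposition \ref{p:lower}. \qed

\subsection{Proof of the Upper Bound}

To prove Proposition \ref{p:upper}, write $F = \phi \circ \mu$, where $\phi(v) = \alpha(v_{1} + v_{2} + v_{3}) - \beta|v|$ for $v \in [0, \infty)^{3}$. Put $b_{l}(v) = \partial_{l}\phi(v) = \alpha - \beta v_{l}/|v|$ for $v \neq 0$, and $b_{l}(0) = \alpha$. Then
\begin{equation}\label{e:b}
\phi(v) = \sum_{l}b_{l}(v)v_{l}, \qquad 0 < b_{l} \leq \alpha, \qquad \sum_{l}b_{l} \geq 3\alpha - \sqrt{3}\beta.
\end{equation}
We first replace the mean of $\phi \circ \mu$ by $\phi$ of the mean of $\mu$. After that, the index can be estimated from the Fourier coefficients.

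\medskip

\noindent\textsc{Step 1:} \emph{Averaging the moment map.} For $0 \leq s \leq 1$, define
\[
\Theta_{s}(x) = \cA(x) - (1 - s)\ol{F}(x) - s\,\phi(\ol{\mu}(x)).
\]
This is homogeneous of degree $2$. Its gradient on $V_{m}$ is $-i\dot{x} - P_{m}N_{s}(x)$, where
\[
N_{s}(x)_{l}(t) = 2\pi\big[(1 - s)\,b_{l}(\mu(x(t))) + s\,b_{l}(\ol{\mu}(x))\big]\,x_{l}(t).
\]
The gradient is Lipschitz, since $F$ and $\phi \circ \ol{\mu}$ are homogeneous of degree $2$ and smooth away from the origins of $\CC^{3}$ and $V_{m}$, respectively.

We claim that for large $m$, no $\Theta_{s}$ has a nonzero critical point in $V_{m}$. Otherwise there are critical points of norm $1$ for a sequence $m \to \infty$. They satisfy $\|\dot{x}\| \leq 2\pi\alpha$, so they subconverge to a nonzero solution of $\dot{x} = iN_{s}(x)$ for some $s$. The bracket above is real, so each $|x_{l}|$ is constant. Thus $\mu(x(t))$ is a constant $v \neq 0$, and $\dot{x}_{l} = 2\pi i\,b_{l}(v)x_{l}$. For each $l$, periodicity forces $v_{l} = 0$ or $b_{l}(v) \in \ZZ$. In either case $\beta v_{l}/|v|$ is an integer. Summing the squares gives $\beta^{2} \in \ZZ$, contrary to our assumption.

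For such $m$, the vector field $-(\partial_{s}\Theta_{s})\nabla\Theta_{s}/\|\nabla\Theta_{s}\|^{2}$, extended by zero at the origin, is homogeneous of degree $1$ and Lipschitz. The value of $\Theta_{s}$ is constant along its trajectories. Its time-one map $\psi \colon V_{m} \to V_{m}$ thus commutes with the circle action and satisfies $\Theta_{1} \circ \psi = \Theta_{0} = \cA - \ol{F}$.

\medskip

\noindent\textsc{Step 2:} \emph{Counting Fourier coefficients.} Assume also that $m \geq \alpha$, and abbreviate $b_{l} = b_{l}(\ol{\mu}(x))$. By \eqref{e:b} and Parseval's identity,
\[
\Theta_{1}(x) = \pi\sum_{l, j}(j - b_{l})\,|\hat{x}_{lj}|^{2}.
\]
Let $f_{1}, \dots, f_{3m}$ be the functions
\[
x \mapsto \big((j - b_{l})_{+}\,\hat{x}_{lj}\big)^{m!/j}, \qquad 1 \leq l \leq 3, \quad 1 \leq j \leq m,
\]
in any order. They are continuous on $V_{m}$ and equivariant of weight $m!$. Where $\Theta_{1} > 0$, at least one of them is nonzero, because each $b_{l}$ is positive. On the other hand, by \eqref{e:b}, the number of them that are nonzero at any given point is at most
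\[
\sum_{l}\big(m - \lfloor b_{l} \rfloor\big) \leq M := \big\lfloor 3m - (3\alpha - \sqrt{3}\beta) + 3 \big\rfloor.
\]
Set $g_{\nu} = \sum_{d = 1}^{3m}d^{\,\nu}f_{d}$ for $\nu = 0, \dots, M - 1$. Any $M$ or fewer columns of the Vandermonde matrix $(d^{\,\nu})$ are linearly independent, so the $g_{\nu}$ have no common zero on $\{\Theta_{1} > 0\}$. The $M$ equivariant functions $g_{\nu} \circ \psi$ then have no common zero on $\{\cA > \ol{F}\}$. Hence $\ind_{m}(F) \leq M$, which proves Proposition \ref{p:upper}. \qed

\begin{thebibliography}{99}

\bibitem{Be} V.~Benci, \emph{A geometrical index for the group $S^{1}$ and some applications to the study of periodic solutions of ordinary differential equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 393--432.

\bibitem{Bo} K.~Boustany, \emph{Packing integral tori in Del Pezzo surfaces}, arXiv:2308.09334.

\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. \textbf{212} (2018), 213--295.

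\bibitem{EH} I.~Ekeland and H.~Hofer, \emph{Symplectic topology and Hamiltonian dynamics II}, Math. Z. \textbf{203} (1990), 553--567.

\bibitem{FR} E.~Fadell and P.~Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. \textbf{45} (1978), 139--174.

\bibitem{F1} S.~Faisal, \emph{Extremal Lagrangian tori in toric domains}, arXiv:2504.13076.

\bibitem{F2} S.~Faisal, \emph{Packing integral Lagrangian tori}, arXiv:2612.00357.

\bibitem{FL} S.~Faisal and Y.~Li, \emph{Lagrangian capacity and chain level string topology}, arXiv:2606.20051.

\bibitem{GH} J.~Gutt and M.~Hutchings, \emph{Symplectic capacities from positive $S^{1}$-equivariant symplectic homology}, Algebr. Geom. Topol. \textbf{18} (2018), 3537--3600.

\bibitem{HK} R.~Hind and E.~Kerman, \emph{Packing Lagrangian tori}, arXiv:2109.01772.

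\bibitem{MS1} D.~McDuff and D.~Salamon, \emph{Introduction to Symplectic Topology}, third edition, Oxford University Press, 2017.

\bibitem{MS2} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, second edition, American Mathematical Society, 2012.

\bibitem{Pe} M.~Pereira, \emph{On the Lagrangian capacity of convex or concave toric domains}, arXiv:2207.11022.

\bibitem{St} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. \textbf{20} (1990), 49--58.

\bibitem{Vi} C.~Viterbo, \emph{A new obstruction to embedding Lagrangian tori}, Invent. Math. \textbf{100} (1990), 301--320.

\end{thebibliography}

\end{document}
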